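\documentclass[11pt]{article}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Cot}{\operatorname{Cot}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mtr}{\operatorname{\mathfrak{tr}}}
\renewcommand{\Re}{\operatorname{Re}}
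\newcommand{\prin}{\mathrm{prin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sh}{\mathsf{h}}
\allowdisplaybreaks

\begin{document}

\title{The asymmetry operator in every odd dimension:\\
curl, Dirac operators and the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capoferri and Vassiliev proved that the eta invariant of curl on a closed
3-manifold is the regularised trace of the asymmetry operator, the scalar
operator obtained as the matrix trace of the difference of the two spectral
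projections. We prove this in every odd dimension $d$, for curl and for all
compatible Dirac operators. The three-dimensional Dirac case was conjectured by
Capoferri, Costeri and Dappiaggi. For curl in dimension $d=4k-1$ we show that the
asymmetry operator has order $-d$, generically no lower, and we give its
principal symbol in closed form. We also show that the diagonal matrix elements of
the asymmetry operator in the Laplace--Beltrami eigenbasis form a convergent
series whose sum is the eta invariant. This is new even in dimension three.

\medskip
{\bf 2020 MSC classes:} primary 58J28; secondary 35P20, 58J35, 58J40, 58J50.
\end{abstract}

\tableofcontents

\section{Statement of the problem}
\label{sec:problem}

Let $W$ be a self-adjoint first order operator whose eigenvalues $\lambda_j$
accumulate at both $+\infty$ and $-\infty$. Following Atiyah, Patodi and Singer
\cite{APS}, one measures the imbalance between the two halves of the spectrum by
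continuing the series $\sum\operatorname{sgn}\lambda_j\,|\lambda_j|^{-s}$
analytically to $s=0$. For a Hermitian matrix the result would be
$\operatorname{Tr}(P_+-P_-)$, where $P_\pm$ are the positive and negative spectral
projections.

Capoferri and Vassiliev \cite{CV1} gave a meaning to the latter expression for curl
on a 3-manifold. They first take the trace over tensor indices, which produces a
scalar pseudodifferential operator of order $-3$, and then average its kernel over
small spheres. The main theorem of \cite{CV2} identifies the outcome with the eta
invariant. The proofs rest on symbol calculations specific to dimension three,
and the passage to higher dimensions is raised as a challenge in
\cite[Section~8]{CV1}. For the Dirac operator in dimension three, Capoferri,
Costeri and Dappiaggi \cite{CCD} constructed the regularised trace and conjectured
that it equals the eta invariant. The present paper settles both questions.

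\medskip

Throughout, $(M,g)$ is a connected closed oriented Riemannian manifold of dimension
\[
d=2n+1\ge3 .
\]
Greek indices refer to a positively oriented orthonormal frame $e_\alpha$ with
coframe $e^\alpha$, and repeated indices are summed. As in \cite{CV2},
$\Riem_{\alpha\beta\mu\nu}=g(e_\alpha,\Riem(e_\mu,e_\nu)e_\beta)$ and
$\Ric_{\beta\nu}=\Riem_{\alpha\beta\alpha\nu}$. We consider two kinds of operators.

\begin{definition}
The operator \emph{curl} acts on complex $n$-forms as $*\dr$ if $d\equiv3\pmod4$ and
as $-i*\dr$ if $d\equiv1\pmod 4$.
\end{definition}

Up to a sign in the second case, this is the operator studied by B\"ar \cite{Baer}.
It is formally self-adjoint, $\curl^2=\delta\dr$, and its nonzero spectrum is
discrete.

\begin{definition}
Let $\cE\to M$ be a Hermitian vector bundle with a skew-Hermitian Clifford
multiplication $c$, $c(\xi)^2=-\|\xi\|^2$, and a unitary connection $\nabla$ for
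which $c$ is parallel. Put $c^\alpha:=c(e^\alpha)$. We call
$D:=c^\alpha\nabla_{e_\alpha}$ a (compatible) \emph{Dirac operator}.
\end{definition}

The endomorphism $\Upsilon:=i^{n+1}c^1\cdots c^d$ is a parallel involution commuting
with $c$. We assume that $\Upsilon=I$. The general case reduces to this one by
splitting $\cE$ into the eigenbundles of $\Upsilon$ and changing the sign of $c$ on
one of them. The curvature of $\cE$ has the form
\begin{equation}
\label{curvature}
R^\cE_{\alpha\beta}=-\tfrac14\Riem_{\alpha\beta\mu\nu}c^\mu c^\nu+F_{\alpha\beta},
\end{equation}
where the \emph{twisting curvature} $F$ commutes with $c$
\cite[Proposition~3.43]{BGV}.

From now on $W$ is either $\curl$ or $D$. We put $L:=\dr\delta+\delta\dr$ in the first
case and $L:=D^2$ in the second; powers of $L$ are zero on its kernel. If $u_j$ are
orthonormal eigensections for the nonzero eigenvalues $\lambda_j$ of $W$, the local
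and global eta functions are
\[
\eta_W^\loc(x;s):=\sum_j\frac{\operatorname{sgn}\lambda_j}{|\lambda_j|^s}\,\|u_j(x)\|^2,
\qquad
\eta_W(s):=\int_M\eta_W^\loc(x;s)\,\dr\mathrm{vol}(x),
\qquad \Re s>d .
\]
They continue meromorphically to $\mathbb C$, without poles in $\Re s>-2$. This is due
to Bismut and Freed \cite{BF} for Dirac operators and is also proved in \cite{BCV}
for curl in dimension three. It will come out of our argument as well.

The next two definitions are those of \cite{CV1,CV2}, written for a general bundle.
Let $Z(y,x)$ be parallel transport from $x$ to $y$ along the shortest geodesic. Let
$\chi$ be a smooth real cut-off on $[0,+\infty)$, equal to $1$ near zero and supported
below the injectivity radius.

\begin{definition}
The \emph{matrix trace} $\mtr P$ of an operator $P$ with Schwartz kernel
$\mathfrak p(x,y)$ is the scalar operator with kernel
$\chi(\dist(x,y))\tr[\mathfrak p(x,y)Z(y,x)]$. The \emph{asymmetry operator} and its
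parameter-dependent version are
\[
A:=\mtr(P_+-P_-),\qquad
A^{(s)}:=\mtr\bigl[(P_+-P_-)L^{-s/2}\bigr]=\mtr\bigl[WL^{-(s+1)/2}\bigr],
\quad s\in\mathbb C .
\]
Their kernels with respect to the Riemannian volume are denoted by $\fa$ and
$\fa^{(s)}$.
\end{definition}

By Seeley's theorem \cite{Seeley}, \cite[\S11]{Shubin}, $A^{(s)}$ is a classical
pseudodifferential operator of order $-s$, and the homogeneous components of its symbol
are entire in $s$. Since $Z$ is unitary, $\mtr$ commutes with taking adjoints. In
particular, $A=A^{(0)}$ is self-adjoint.

\begin{definition}
For a kernel $\mathfrak p$ and small $r>0$ put
\[
\cM_r\mathfrak p(x):=\frac1{|\mathbb S^{d-1}|\,r^{d-1}}
\int_{\dist(x,y)=r}\mathfrak p(x,y)\,\dr S_y .
\]
The \emph{regularised local and global traces} of $A$ are
\[
\psi_W^\loc(x):=\lim_{r\to0^+}\cM_r\fa(x),\qquad
\psi_W:=\int_M\psi_W^\loc\,\dr\mathrm{vol}.
\]
\end{definition}

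The kernel of $P_+-P_-$ blows up like $\dist^{-d}$ at the diagonal. The problem is to
find out how much of this singularity survives the matrix trace, whether the above
limit exists, and whether it equals the local eta invariant without a correction term.

\begin{remark}
Eta invariants are known to be related to kernels from which the singular part has
been subtracted. Paycha and Scott \cite{PS} compare zeta-regularised traces with
finite part integrals of symbols, the difference being a local residue. B\"ar and
Strohmaier \cite{BS} express the eta invariant, pointwise for compatible Dirac
operators, through the regular part of a Feynman propagator on $\mathbb R\times M$. In
the definition of $\psi_W^\loc$ nothing is subtracted.
\end{remark}

\subsection*{Notation}
\addcontentsline{toc}{subsection}{Notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
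\hline
$[\,\cdot\,]_\tp$&Coefficient of $e^1\wedge\dots\wedge e^d$ in a differential form\\
$(z)_m$&Rising factorial $z(z+1)\cdots(z+m-1)$\\
$\hat f(\xi)$&Fourier transform $\int e^{-iv\cdot\xi}f(v)\,\dr v$ on $T_xM$\\
$\xi^\flat$&The covector $\xi$ as an element $\xi_\alpha e^\alpha$ of the exterior algebra\\
$\fa_t$&Kernel of $\mtr(We^{-tL})$\\
$G_t(v)$&Gaussian $(4\pi t)^{-d/2}e^{-|v|^2/4t}$\\
$J(x,v)$&Riemannian density in normal coordinates $v$ centred at $x$\\
$(\mu_j,f_j)$, $j\ge0$&Eigenvalues, in increasing order, and real orthonormal\\
&eigenfunctions of $-\Delta=\delta\dr$ on functions\\
$\sR$, $\sF$&Curvature forms $\sR_{\alpha\beta}=\frac12\Riem_{\alpha\beta\mu\nu}e^\mu\wedge e^\nu$,
$\ \sF=\frac12F_{\mu\nu}e^\mu\wedge e^\nu$\\
\hline
\end{tabular}
\end{center}

\section{Main results}
\label{sec:results}

We say that $W$ is \emph{of real type} if $d\equiv3\pmod4$ and either $W=\curl$, or
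$W=D$ and the form $\tr e^{-\sF}$ has only components of degree divisible by four. In
these dimensions this covers the spin Dirac operator and its twists by real or flat
bundles.

\begin{theorem}
\label{thm:main}
Let $W$ be curl or a Dirac operator in any odd dimension $d\ge3$. Then the regularised
traces exist and
\begin{equation}
\label{main}
\psi_W^\loc(x)=\eta_W^\loc(x;0),\qquad \psi_W=\eta_W(0).
\end{equation}
More precisely, the following hold uniformly in $x\in M$.
\begin{enumerate}[(a)]
\item For each $s$ with $\Re s>-2$, as $r\to0^+$,
\[
\cM_r\fa^{(s)}(x)-\eta_W^\loc(x;s)=
\begin{cases}
O(r^2)&\text{if }\Re s>0,\\
O(r^2\log\frac1r)&\text{if }\Re s=0,\\
O(r^{2+\Re s})&\text{if }-2<\Re s<0.
\end{cases}
\]
\item At the endpoint,
$\cM_r\fa^{(-2)}(x)=\bigl(\operatorname{Res}_{s=-2}\eta_W^\loc(x;s)\bigr)\log\frac1r+O(1)$.
\item As $v\to0$ in $T_xM$,
\[
\fa(\exp_xv,x)=\fh_{-1}(x,v)+\fh_0(x,v)+\eta_W^\loc(x;0)+O\bigl(|v|\log\tfrac1{|v|}\bigr).
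\]
Here $\fh_l$ is smooth for $v\ne0$ and positively homogeneous of degree $l$ in $v$. The
function $\fh_{-1}$ is odd and purely imaginary, and $\fh_0$ is even with zero mean
over the unit sphere. If $W$ is of real type, then $\fh_{-1}=0$, so $\fa$ is bounded.
\end{enumerate}
\end{theorem}

The next theorem removes the need to regularise: in a suitable basis the trace of $A$
converges.

\begin{theorem}
\label{thm:series}
Under the same assumptions, uniformly in $x\in M$,
\begin{equation}
\label{local series}
\sum_{\mu_j\le\lambda^2}f_j(x)\Re(Af_j)(x)=\eta_W^\loc(x;0)+O(\lambda^{-1})
\quad\text{as }\lambda\to+\infty .
\end{equation}
Moreover,
\[
\eta_W(0)=\sum_{j=0}^{\infty}\langle f_j,Af_j\rangle ,
\]
and the $N$th partial sum differs from $\eta_W(0)$ by $O(N^{-1/d})$.
\end{theorem}

These results compare with earlier ones as follows.
\begin{itemize}
\item For $d=3$ and $W=\curl$, formula \eqref{main} is \cite[Theorem~2.1]{CV2}. For
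$d=3$ and the spin Dirac operator it is the conjecture of \cite{CCD}; see
Remark~\ref{rem:CCD}.
\item The kernel $\fa^{(s)}$ is shown in \cite{CV2} to give the eta function for
real $s\ge0$. Part (a) extends this to the half-plane $\Re s>-2$, with a rate. The
half-plane cannot be enlarged, by part (b): for curl in dimension three the residue was
computed in \cite{BCV} and is not identically zero.
\item Theorem~\ref{thm:series} has no counterpart in \cite{CV1,CV2,CCD}.
\end{itemize}

Behind both theorems lies a description of $A^{(s)}$, for which we need some notation.
Forms of even degree commute and those of positive degree are nilpotent, so functions
of the antisymmetric matrix $\sR$ are defined by terminating Taylor series. We omit
the wedge sign between such forms. For $0\le\tau\le1$ put
\[
\sY_\tau:=\frac{2e^{\tau\sR}}{I+e^{\sR}},\qquad
\sX_\tau:=\int_\tau^1\sY_{\tau'}\,\dr\tau',\qquad
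\sT:=\sX_0=\frac{\tanh(\sR/2)}{\sR/2},\qquad
\sU:=\int_0^1\sX_\tau\,\dr\tau .
\]
Define the forms
\begin{gather}
\label{Xi}
\Xi:=\nabla_\gamma\sR_{\alpha\beta}\Bigl\{\tfrac23\sT_{\alpha\gamma}(\sT\xi)_\beta
+\int_0^1\bigl[\tfrac43(\sY_\tau\xi)_\alpha(\sX_\tau\xi)_\gamma-(\sY_\tau)_{\alpha\gamma}\bigr]
(\sX_\tau\xi)_\beta\,\dr\tau\Bigr\},\\
\label{Phi}
\Phi:=
\begin{cases}
4^n&\text{if }W=\curl,\\
\det{}^{-1/2}\cosh(\sR/2)\,\tr e^{-\sF}&\text{if }W=D,
\end{cases}
\end{gather}
and the following polynomial in $\xi\in T_x^*M$:
\begin{equation}
\label{Q}
Q(x,\xi):=i^{-n-1}\Bigl[\xi^\flat\wedge e^{\xi\cdot(I-\sT)\xi}
\bigl(i\Phi+\Xi\,\Phi+2(\sU\xi)_\gamma\nabla_\gamma\Phi\bigr)\Bigr]_\tp .
\end{equation}
Let $Q_m$ be its homogeneous part of degree $m$. The term $i\Phi$ produces the $Q_m$
with $m$ odd, and the other two terms produce those with $m$ even. Finally, put
\begin{equation}
\label{sigma}
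\sigma^{(s)}_{\mathrm{odd}}:=\sum_{j\ge0}\Bigl(\frac{s+1}2\Bigr)_{n+j}
\frac{Q_{2j+1}(x,\xi)}{\|\xi\|^{s+d+2j}},\qquad
\sigma^{(s)}_{\mathrm{even}}:=\sum_{j\ge1}\Bigl(\frac{s+1}2\Bigr)_{n+j}
\frac{Q_{2j}(x,\xi)}{\|\xi\|^{s+d+2j}} .
\end{equation}

\begin{theorem}
\label{thm:symbol}
Let $s\in\mathbb C$.
\begin{enumerate}[(a)]
\item The operator $A^{(s)}$ has order $-s-d+1$ and principal symbol
$\sigma^{(s)}_{\mathrm{odd}}$.
\item If $W$ is of real type, then $A^{(s)}$ has order $-s-d$ and principal symbol
$\sigma^{(s)}_{\mathrm{even}}$.
\item These orders are sharp. Let $W=\curl$, $x\in M$ and $s\notin\{-1,-3,-5,\dots\}$.
Take the principal symbol from (a) if $d\equiv1\pmod4$ and from (b) if
$d\equiv3\pmod4$. The metrics for which it is not identically zero over $x$ form an
open dense set in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

For $d=3$ part (b) reproduces \cite[Theorem~2.3]{CV2}; see
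subsection~\ref{sub:examples}.

\begin{corollary}
\label{cor}
Let $W=\curl$ and $d\equiv3\pmod4$.
\begin{enumerate}[(a)]
\item We have $\mtr(\curl^j)=0$ for all odd $j$ with $1\le j\le d$.
\item If $M$ is locally symmetric or locally conformally flat, then $A$ is of trace
class and $\operatorname{Tr}A=\eta_{\curl}(0)$.
\end{enumerate}
\end{corollary}

Our method differs from that of \cite{CV2}. We use the rescaling of Getzler
\cite{Getzler,BGV}, which was applied to the local eta function on the diagonal in
\cite{BF} (see also \cite{Ponge}). Here it has to be applied off the diagonal. Moreover,
for operators of real type the usual leading term, given by Mehler's formula,
contributes nothing. The main work is to compute the next term exactly and to show that
its spherical means vanish.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:curl} reduces curl to a Dirac operator. Section~\ref{sec:heat}
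describes the matrix trace of $De^{-tD^2}$ for small $t$; one calculation is deferred to
Appendix~\ref{app}. Theorem~\ref{thm:symbol} and Corollary~\ref{cor} are proved in
Section~\ref{sec:symbol}, Theorem~\ref{thm:main} in Section~\ref{sec:main} and
Theorem~\ref{thm:series} in Section~\ref{sec:series}. Section~\ref{sec:conclusion} shows
that the compatibility assumption cannot be dropped.

\section{The matrix trace: from curl to a Dirac operator}
\label{sec:curl}

The link between curl and the odd signature operator goes back to \cite{APS}. We need
it at the level of kernels.

\begin{lemma}
\label{lem:curl}
There is a Dirac operator $D$ with the same operators $A^{(s)}$, the same kernels $\fa_t$
and the same local eta function as $\curl$, for which
$\det^{-1/2}\cosh(\sR/2)\tr e^{-\sF}=4^n$.
\end{lemma}

\begin{proof}
The complexified exterior algebra bundle $\Lambda$, with $c(\xi)=\xi\wedge-\iota_\xi$, has
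Dirac operator $\dr+\delta$. On $p$-forms $\Upsilon=i^{n+1}(-1)^{p(p+1)/2}*$, so
$\curl=\Upsilon\dr$ on $n$-forms. As $\Upsilon$ commutes with $\dr+\delta$, comparing
degrees gives $\Upsilon\delta=\dr\Upsilon$. Let $D$ be the restriction of $\dr+\delta$ to
$\cE:=\ker(\Upsilon-I)$.

Let $f$ be a complex power or the heat operator of the Hodge Laplacian. It preserves
degrees and commutes with $\Upsilon$, and so does parallel transport. Therefore
$\mtr_\Lambda[(\dr+\delta)f]=0$, and
$\mtr_\Lambda[\Upsilon\delta f]=\mtr_\Lambda[\dr f\Upsilon]=\mtr_\Lambda[\Upsilon\dr f]$. Hence
\[
\mtr_\cE[Df]=\tfrac12\mtr_\Lambda[(I+\Upsilon)(\dr+\delta)f]
=\mtr_\Lambda[\Upsilon\dr f]=\mtr_{\Lambda^n}[\curl f],
\]
because $\Upsilon\dr$ sends degree $p$ to degree $2n-p$. The local eta functions agree
since both equal $\fa^{(s)}(x,x)$ for $\Re s>d$.

Identify $\Lambda_x$ with the Clifford algebra. Then $c$ is left multiplication, and the
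curvature acts as the commutator with
$\rho_{\alpha\beta}:=-\frac14\Riem_{\alpha\beta\mu\nu}c^\mu c^\nu$. So $F_{\alpha\beta}$ is right
multiplication by $-\rho_{\alpha\beta}$ on $\cE_x\cong\operatorname{End}S$, where $S$ is the
spin representation, of dimension $2^n$. The character of $S$ at a rotation with angles
$\theta_1,\dots,\theta_n$ is $\prod2\cos(\theta_a/2)$. Thus
$\tr e^{-\sF}=2^n\cdot2^n\det^{1/2}\cosh(\sR/2)$.
\end{proof}

This operator $D$ is of real type when $d\equiv3\pmod4$. Hence it suffices to treat
$W=D$.

\section{The matrix trace of $De^{-tD^2}$}
\label{sec:heat}

The cut-off $\chi$ allows us to view $J(x,v)\,\fa_t(\exp_xv,x)$ as a compactly supported
function of $v\in T_xM$. All our results follow from the next proposition.

\begin{proposition}
\label{prop:heat}
For $0<t\le1$ and $u=v/\sqrt t$ we have
\begin{equation}
\label{expansion}
J(x,v)\,\fa_t(\exp_xv,x)=t^{-1}b_0(x,u)+t^{-1/2}b_1(x,u)+b_2(x,u)+t^{1/2}\varrho_t(x,u).
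\end{equation}
Each $b_l$ is $G_1(u)$ times a polynomial in $u$ with coefficients smooth in $x$, and the
functions $\varrho_t(x,\cdot)$ form a bounded set in the Schwartz space. Furthermore:
\begin{enumerate}[(i)]
\item $b_0$ and $b_2$ are odd in $u$, and $b_1$ is even;
\item $\hat b_0+\hat b_1=Q(x,\xi)\,e^{-\|\xi\|^2}$;
\item $b_1$ and all the $Q_{2j}$ have zero mean over every sphere centred at the origin;
\item $b_0$ is purely imaginary, and $b_0=0$ if $D$ is of real type.
\end{enumerate}
\end{proposition}

We shall use the Bianchi identities in the form
\begin{gather}
\label{B1}
\sR_{\alpha\beta}\wedge e^\beta=0,\qquad
\nabla_\gamma\sR_{\alpha\beta}\wedge e^\beta=0,\qquad
e^\gamma\wedge\nabla_\gamma\sR_{\alpha\beta}=0,\\
\label{B2}
\nabla_\gamma\sR_{\alpha\beta}+\nabla_\alpha\sR_{\beta\gamma}+\nabla_\beta\sR_{\gamma\alpha}=0 .
\end{gather}
Also $e^\gamma\wedge\nabla_\gamma\Phi=\dr\Phi=0$, since $\Phi$ is a characteristic form.

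\subsection{The first two terms of the rescaled operator}

Fix $x$, take normal coordinates $v$ centred at $x$, and trivialise $TM$ and $\cE$ by
parallel transport along radial geodesics. The $c^\alpha$ become constant matrices, and
the matrix trace at $(\exp_xv,x)$ becomes the ordinary trace times $\chi$. By
\cite[Theorems~2.26 and~2.30]{BGV}, the kernel of $e^{-tD^2}$ at $(\exp_xv,x)$ has an
expansion
\begin{equation}
\label{K}
K=G_t(v)\sum_{j\ge0}t^j\Theta_j(v),\qquad\Theta_0(0)=I .
\end{equation}
The $\Theta_j$ are smooth in $(x,v)$, and $K$ solves $(\partial_t+D^2)K=0$ as a formal
series. For any $m$ and $N$, a sufficiently long partial sum of \eqref{K} differs from the
heat kernel by $O(t^N)$ in the $C^m$ norm on the support of the cut-off.

Let $\mathrm{Cl}$ be the complex Clifford algebra of $T_x^*M$ and $\mathcal B$ the algebra of
endomorphisms of $\cE_x$ commuting with $c$. The even part $\mathrm{Cl}^{\mathrm{even}}$ is
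a full matrix algebra, and its commutant is $\mathcal B$ because $\Upsilon=I$. So
$\operatorname{End}\cE_x=\mathrm{Cl}^{\mathrm{even}}\otimes\mathcal B$. We regard $K$ as taking
values in this algebra, and $DK$ as taking values in
$\mathrm{Cl}^{\mathrm{odd}}\otimes\mathcal B$. We identify $\mathrm{Cl}$ with the exterior
algebra by $c^{\alpha_1}\cdots c^{\alpha_p}\leftrightarrow e^{\alpha_1}\wedge\dots\wedge e^{\alpha_p}$
for distinct indices. Left multiplication by $c^\alpha$ then becomes
$e^\alpha\wedge-\iota_{e_\alpha}$.

Replace all functions of $v$ by their Taylor series at $0$. Give the term
\[
G_t(v)\,t^jv^\kappa\,e^{\alpha_1}\wedge\dots\wedge e^{\alpha_p}\otimes w,\qquad w\in\mathcal B,
\]
the \emph{weight} $2j+|\kappa|-p$, where $\kappa$ is a multi-index. Then $\partial_t$ lowers
the weight by two, $\partial_\alpha$ and $e^\alpha\wedge$ lower it by one, and $v_\alpha$ and
$\iota_{e_\alpha}$ raise it by one. Below, $\sR$, $\sF$ and their covariant derivatives are
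evaluated at $x$. Put
\begin{gather}
\Pi_\alpha:=\partial_\alpha+\tfrac14\sR_{\alpha\beta}v_\beta,\qquad
H_0:=-\Pi_\alpha\Pi_\alpha+\sF,\notag\\
\label{H1}
H_1:=-\tfrac13\nabla_\gamma\sR_{\alpha\beta}
\bigl(\Pi_\alpha v_\beta v_\gamma-\tfrac12\delta_{\alpha\gamma}v_\beta\bigr)+v_\gamma\nabla_\gamma\sF .
\end{gather}
The operators $H_0$ and $H_1$ lower the weight by two and by one respectively.

\begin{lemma}
\label{lem:operator}
Modulo operators which do not lower the weight,
$D=e^\alpha\wedge\partial_\alpha$ and $D^2=H_0+H_1$.
\end{lemma}

\begin{proof}
In the radial gauge
\[
\nabla_{\partial_\alpha}=\partial_\alpha+\int_0^1\tau\,v_\beta\,
R^\cE(\partial_\beta,\partial_\alpha)(\tau v)\,\dr\tau .
\]
The coordinate frame and the transported frame differ by $O(|v|^2)$. So, by
\eqref{curvature}, $R^\cE(\partial_\beta,\partial_\alpha)$ equals
$\frac12\sR_{\alpha\beta}+\frac12v_\gamma\nabla_\gamma\sR_{\alpha\beta}$ modulo operators which do
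not lower the weight. Hence, modulo operators which raise the weight,
\[
\nabla_{\partial_\alpha}=\Pi_\alpha+N_\alpha,\qquad
N_\alpha:=\tfrac16\nabla_\gamma\sR_{\alpha\beta}v_\beta v_\gamma .
\]
This gives $D=e^\alpha\wedge(\Pi_\alpha+N_\alpha)$ to the stated accuracy, and the curvature
terms drop out by \eqref{B1}.

For $D^2$ use the Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac14\Sc+\frac12F_{\alpha\beta}c^\alpha c^\beta$
\cite[Theorem~3.52]{BGV}. The metric is Euclidean up to $O(|v|^2)$ and the Christoffel
symbols are $O(|v|)$. So the terms which lower the weight are
\[
-\Pi_\alpha\Pi_\alpha-\Pi_\alpha N_\alpha-N_\alpha\Pi_\alpha+\sF+v_\gamma\nabla_\gamma\sF .
\]
Their sum is $H_0+H_1$, because $[\Pi_\alpha,v_\beta]=\delta_{\alpha\beta}$ and $\sR$ is
antisymmetric.
\end{proof}

\subsection{The first two terms of the rescaled heat kernel}

Let $K_l$ be the part of $K$ of weight $l$. It is $G_t$ times a polynomial in $(t,v)$, whose
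constant term is $I$ for $l=0$ and zero otherwise. Let $H_1(\tau)$ be obtained from
\eqref{H1} by replacing $\Pi$, $v$ and $\nabla_\gamma\sF$ with
\begin{equation}
\label{Heisenberg}
\Pi(\tau):=e^{\tau\sR}\Pi,\qquad
v(\tau):=v+2\int_0^\tau\Pi(\tau')\,\dr\tau',\qquad
e^{-\tau\sF}(\nabla_\gamma\sF)\,e^{\tau\sF}.
\end{equation}

\begin{lemma}
\label{lem:kernel}
We have $K_l=0$ for $l<0$, and
\begin{gather}
\label{Mehler}
K_0=(4\pi t)^{-d/2}\det{}^{1/2}\Bigl(\frac{t\sR/2}{\sinh(t\sR/2)}\Bigr)
\exp\Bigl(-\frac1{4t}\,v\cdot\frac{t\sR}2\coth\frac{t\sR}2\,v\Bigr)e^{-t\sF},\\
\label{K1}
K_1=-\Bigl(\int_0^tH_1(\tau)\,\dr\tau\Bigr)K_0 .
\end{gather}
\end{lemma}

\begin{proof}
We start with a uniqueness statement. Suppose that $(\partial_t+H_0)(G_tp)=0$, where $p$ is a
polynomial in $(t,v)$ with zero constant term. We claim that $p=0$. If not, let $p'$ be its
nonzero component of lowest exterior degree. The operator
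$H_0+\partial_\alpha\partial_\alpha$ raises the exterior degree, so
\[
0=t(\partial_t-\partial_\alpha\partial_\alpha)(G_tp')
=G_t\,(t\partial_t+v_\alpha\partial_\alpha-t\partial_\alpha\partial_\alpha)p' .
\]
The lowest term $t^jp_j(v)$ of $p'$ then satisfies $(j+v_\alpha\partial_\alpha)p_j=0$. This forces
$j=0$ and $p_0$ constant, a contradiction.

By Lemma~\ref{lem:operator}, the lowest nonzero $K_l$ is annihilated by $\partial_t+H_0$. By
uniqueness it is $K_0$, and it is given by Mehler's formula \eqref{Mehler}
\cite[Theorem~4.13]{BGV}. The next equation is $(\partial_t+H_0)K_1=-H_1K_0$.

Since $[\Pi_\alpha,\Pi_\beta]=-\frac12\sR_{\alpha\beta}$, we have $[H_0,\Pi]=-\sR\Pi$ and
$[H_0,v]=-2\Pi$. So each operator in \eqref{Heisenberg} solves
$\partial_\tau O=-[H_0,O]$, and therefore so does $H_1(\tau)$. For
$V_t:=-\int_0^tH_1(\tau)\,\dr\tau$ this gives
\[
\partial_tV_t+[H_0,V_t]=-H_1(t)+\bigl(H_1(t)-H_1\bigr)=-H_1 .
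\]
Thus $V_tK_0$ solves the same equation as $K_1$.

It remains to check that uniqueness applies. A derivative acting on $G_t$ costs one power
of $t$. In $v(\tau)$ derivatives come with a factor $\tau$. Each term of $H_1(\tau)$ contains at
most one factor $\Pi(\tau)$, and the integration supplies one more power of $t$. So $V_tK_0$
is $G_t$ times a polynomial in $(t,v)$. This polynomial is odd in $v$, so its constant term
vanishes.
\end{proof}

In the next lemma $\tr$ acts on the factor $\mathcal B$. The proof is given in
Appendix~\ref{app}.

\begin{lemma}
\label{lem:Fourier}
At $t=1$,
\[
\tr\hat K_0=e^{-\xi\cdot\sT\xi}\,\Phi,\qquad
\tr\hat K_1=-i\,e^{-\xi\cdot\sT\xi}\bigl(\Xi\,\Phi+2(\sU\xi)_\gamma\nabla_\gamma\Phi\bigr).
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:heat}}

A product of an odd number $p<d$ of distinct $c^\alpha$ anticommutes with any of the
remaining ones. So its product with an element of $\mathcal B$ is traceless. On the other
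hand, $c^1\cdots c^d=i^{-n-1}I$. Thus the trace of $DK$ is $i^{-n-1}[\tr DK]_\tp$, with $\tr$
acting on $\mathcal B$.

By Lemmata~\ref{lem:operator} and~\ref{lem:kernel}, $DK$ contains only weights $l-2$ with
$l\ge0$. For $l=0,1$ the part of weight $l-2$ is $e^\alpha\wedge\partial_\alpha K_l$. In exterior
degree $d$, weight $l-2$ means
\begin{equation}
\label{count}
2j+|\kappa|=d+l-2 .
\end{equation}
In that case $G_t(v)t^jv^\kappa=t^{(l-2)/2}G_1(u)u^\kappa$, and $|\kappa|\equiv l+1\pmod2$.
Multiplication by $J\chi=1+O(|v|^2)$ does not affect the terms with $l=0,1$. Collecting the
terms with $l=0,1,2$, we obtain $b_0,b_1,b_2$ with property (i), and
\begin{equation}
\label{bl}
b_l=i^{-n-1}\bigl[e^\alpha\wedge\partial_\alpha\tr K_l\bigr]_\tp\Big|_{t=1},\qquad l=0,1 .
\end{equation}

We now estimate the remainder. After applying $D$, taking the trace and multiplying by
$J\chi$, a partial sum of \eqref{K} becomes a finite sum of terms $G_t(v)t^j\phi_j(v)$, with
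$j\ge-1$ and $\phi_j$ smooth and compactly supported. By Taylor's formula, what is left after
removing the terms with $l\le2$ is a finite sum of terms $G_t(v)t^jv^\kappa\phi(v)$, where
$2j+|\kappa|\ge d+1$ and $\phi$ is bounded with all its derivatives. As a function of $u$, each
of these is $O(t^{1/2})$ in every Schwartz seminorm. The error caused by truncating \eqref{K}
is $O(t^N)$ in $C^m$ and is supported in $|u|\le Ct^{-1/2}$. So it is $O(t^{1/2})$ in any given
seminorm once the partial sum is long enough. All bounds are uniform in $x$. This proves
\eqref{expansion}.

Property (ii) follows from \eqref{bl} and Lemma~\ref{lem:Fourier}, since
$e^\alpha\wedge\partial_\alpha$ turns into $i\xi^\flat\wedge$ under the Fourier transform.

For (iii), write the even part of $Q$ as $i^{-n-1}[\xi^\flat\wedge P]_\tp$, where
\[
P(\xi):=e^{\xi\cdot(I-\sT)\xi}\bigl(\Xi\,\Phi+2(\sU\xi)_\gamma\nabla_\gamma\Phi\bigr).
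\]
We claim that $e^\alpha\wedge\partial P/\partial\xi_\alpha=0$. This operation replaces, in turn,
each occurrence of $\xi$ with the column $e=(e^\alpha)$. By \eqref{B1}, $f(\sR)e=f(0)e$ for
every power series $f$. In the exponent this gives $(I-\sT)e=0$. In every other occurrence
$e$ ends up contracted with one of the three indices of $\nabla_\gamma\sR_{\alpha\beta}$ or with
the index of $\nabla_\gamma\Phi$. These contractions vanish by \eqref{B1} and $\dr\Phi=0$, which
proves the claim. The divergence theorem now gives
\[
\int_{\|\xi\|=r}\xi^\flat\wedge P\,\dr S
=r\int_{\|\xi\|<r}e^\alpha\wedge\frac{\partial P}{\partial\xi_\alpha}\,\dr\xi=0
\qquad\text{for all }r>0 .
\]
So $\hat b_1$ and each $Q_{2j}$ have zero spherical means. Averaging over rotations commutes
with the Fourier transform, hence the same is true of $b_1$.

For (iv), note that $e^{\xi\cdot(I-\sT)\xi}$ and $\det^{-1/2}\cosh(\sR/2)$ are real forms with
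components only in degrees divisible by four. So the component of $\tr e^{-\sF}$ of degree $2j$
contributes to the odd part of $Q$ only if $j\equiv n\pmod2$. For $D$ of real type all such
components vanish. In general they lie in $i^n\mathbb R$, as $F$ is skew-Hermitian. Thus
$\hat b_0$ is real and odd, and $b_0$ is purely imaginary. \qed

\section{The parameter-dependent asymmetry operator $A^{(s)}$}
\label{sec:symbol}

Since $D$ annihilates the kernel of $D^2$, the function $\fa_t$ and all its spatial
derivatives are $O(e^{-ct})$ for $t\ge1$, with some $c>0$. For $\Re s>d$ the eigenfunction
expansion gives
\begin{equation}
\label{Mellin}
\fa^{(s)}(x,y)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\,\fa_t(x,y)\,\dr t .
\end{equation}
Away from the diagonal $\fa_t=O(t^\infty)$ as $t\to0^+$, so both sides are entire in $s$. Hence
\eqref{Mellin} holds for all $s\in\mathbb C$ when $x\ne y$.

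\subsection{The order and the principal symbol of $A^{(s)}$}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}, parts (a) and (b)]
Put
\[
\sigma(x,\xi):=\int_{T_xM}e^{-iv\cdot\xi}\,\fa^{(s)}(\exp_xv,x)\,J(x,v)\,\dr v ,
\]
in the sense of distributions. Its complex conjugate is the left symbol of $(A^{(s)})^*$ in
normal coordinates centred at $x$, evaluated at the origin. So $\sigma$ has an expansion into
homogeneous components of degrees $-s,-s-1,\dots$, which are entire in $s$. The first component
that does not vanish identically on $T^*M\setminus\{0\}$ determines the order of $A^{(s)}$ and
is its principal symbol.

Let $\Re s>d$. By Proposition~\ref{prop:heat}, for $t\le1$ and any $N$ the Fourier transform of
$J\fa_t$ is
\[
t^{(d-1)/2}e^{-t\|\xi\|^2}\sum_{j}t^j\,(Q_{2j+1}+Q_{2j})
+O\bigl(t^{d/2}(1+t\|\xi\|^2)^{-N}\bigr).
\]
Substitute this into \eqref{Mellin}. The error term contributes $O(\|\xi\|^{-\Re s-d-1})$. The
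region $t\ge1$ contributes $O(\|\xi\|^{-\infty})$, both for $\fa_t$ and for the displayed sum.
Finally,
\[
\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{\frac{s+d}2+j-1}e^{-t\|\xi\|^2}\,\dr t
=\Bigl(\frac{s+1}2\Bigr)_{n+j}\|\xi\|^{-s-d-2j}.
\]
Since $Q_0=0$, we obtain
\begin{equation}
\label{two terms}
\sigma=\sigma^{(s)}_{\mathrm{odd}}+\sigma^{(s)}_{\mathrm{even}}+O(\|\xi\|^{-\Re s-d-1}).
\end{equation}
This identifies the first $d+1$ homogeneous components of $\sigma$ for $\Re s>d$, and hence for
all $s$ by analyticity. Part (a) follows. So does part (b), because
$\sigma^{(s)}_{\mathrm{odd}}=0$ for operators of real type by Proposition~\ref{prop:heat}(iv).
\end{proof}

\subsection{Dimensions three and seven}
\label{sub:examples}

Setting $\sR=0$ inside the braces in \eqref{Xi} gives $\sY_\tau=I$ and $\sX_\tau=(1-\tau)I$. So
the component of $\Xi$ of degree two is $\frac16\nabla_\alpha\sR_{\alpha\beta}\xi_\beta$. The
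contracted Bianchi identity reads
$\nabla_\alpha\sR_{\alpha\beta}=\nabla_\mu\Ric_{\beta\nu}e^\mu\wedge e^\nu$. In dimension three,
therefore,
\begin{equation}
\label{Cotton}
[\xi^\flat\wedge\Xi]_\tp=\tfrac16\Cot(\xi),\qquad
\Cot(\xi):=\varepsilon_{\alpha\beta\gamma}\nabla_\alpha\Ric_{\beta\nu}\xi_\gamma\xi_\nu ,
\end{equation}
where $\varepsilon$ is totally antisymmetric with $\varepsilon_{123}=1$. This is the quadratic
form of the Cotton--York tensor. For curl we get $Q=-\frac23\Cot(\xi)$ and
\[
(A^{(s)})_\prin=-\frac{(s+1)(s+3)}{6\,\|\xi\|^{s+5}}\,\Cot(\xi),
\]
in agreement with \cite[Theorem~2.3]{CV2}.

In dimension seven we use
$\sY_\tau=I+(\tau-\frac12)\sR+\frac12\tau(\tau-1)\sR^2+\dots$ and find, for curl,
\begin{align*}
Q_2&=-\tfrac{8}{9}\Bigl[\xi^\flat\wedge\nabla_\gamma\sR_{\alpha\beta}
\bigl((\sR^2)_{\alpha\gamma}\xi_\beta+\delta_{\alpha\gamma}(\sR^2\xi)_\beta\bigr)\Bigr]_\tp,\\
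Q_4&=\tfrac{8}{45}\Bigl[\xi^\flat\wedge\nabla_\gamma\sR_{\alpha\beta}
\bigl(5\,\delta_{\alpha\gamma}\xi_\beta\,(\xi\cdot\sR^2\xi)
+6\,\xi_\alpha(\sR\xi)_\beta(\sR\xi)_\gamma-2\,\xi_\alpha(\sR^2\xi)_\beta\xi_\gamma\bigr)\Bigr]_\tp,\\
A_\prin&=\tfrac{105}{16}\,Q_2\,\|\xi\|^{-9}+\tfrac{945}{32}\,Q_4\,\|\xi\|^{-11}.
\end{align*}

\subsection{Sharpness of the order}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}, part (c)]
In fixed local coordinates and for fixed $\xi\ne0$, the expressions \eqref{sigma} are real
analytic functions of the 3-jet of $g$ at $x$. These jets form a connected open subset of a
vector space, and a small change of the jet is realised by a small change of the metric. So it
suffices to find one example in each dimension with nonzero principal symbol.

On $\mathbb{CP}^2$ the symmetric matrix of 4-forms $\sR^2$ is invariant under the isotropy group,
which acts irreducibly. So $\sR^2=\nu\,\mathrm{vol}\cdot I$ for a constant $\nu$, and $\nu\ne0$
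because the first Pontryagin number is nonzero. We have $I-\sT=\frac1{12}\sR^2+O(\sR^4)$. Hence,
on a product of copies of $\mathbb{CP}^2$,
\[
\bigl[e^{\xi\cdot(I-\sT)\xi}\bigr]_\tp=\prod_a\tfrac{\nu}{12}\|\xi^{(a)}\|^2,
\]
where $\xi^{(a)}$ is the component of $\xi$ along the $a$th factor.

If $d=4k+1$, take $\mathbb S^1\times(\mathbb{CP}^2)^k$. Then $Q$ is a nonzero multiple of
$\xi_1\prod_a\|\xi^{(a)}\|^2$.

If $d=4k-1$, take $M_3\times(\mathbb{CP}^2)^{k-1}$ and a point of the 3-manifold $M_3$ at which
$\Cot\not\equiv0$. Such a point exists whenever $M_3$ is not locally conformally flat. Here
$\nabla\sR$ lives on $M_3$, and forms of degree four on $M_3$ vanish. So $\Xi$ reduces to its
component of degree two. By \eqref{Cotton}, $Q$ is a nonzero multiple of
$\Cot(\xi')\prod_a\|\xi^{(a)}\|^2$, where $\xi'$ is the component along $M_3$.

In both cases $Q$ is nonzero and homogeneous, so the relevant sum in \eqref{sigma} has a single
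term. Its coefficient is nonzero for $s\notin\{-1,-3,\dots\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The operator $\mtr(\curl^j)=A^{(-j)}$ has kernel supported on the diagonal, so it is
differential. For odd $j\le d$ all the coefficients in $\sigma^{(-j)}_{\mathrm{even}}$ vanish. So
its order is at most $j-d-1<0$, and it is zero.

(b) We show that $Q=0$. This is clear if $\nabla\Riem=0$. For conformally flat metrics in
dimension three it follows from \eqref{Cotton}. For conformally flat metrics with $d\ge7$ we have
$\sR_{\alpha\beta}=e^\alpha\wedge\mathsf P_\beta-e^\beta\wedge\mathsf P_\alpha$, where the 1-forms
$\mathsf P_\alpha$ are the rows of the Schouten tensor and $e^\alpha\wedge\mathsf P_\alpha=0$. This
gives $\sR^2=0$, so $\sT=I$, and
\[
(\sR\xi)_\alpha=e^\alpha\wedge\xi_\beta\mathsf P_\beta-\xi^\flat\wedge\mathsf P_\alpha .
\]
By \eqref{B1}, every term of $\xi^\flat\wedge\Xi$ containing $\sR\xi$ vanishes. The remaining
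terms have degree at most five, so $Q=0$.

Thus $A$ has order $-d-1$. It is therefore of trace class with continuous kernel, and
$\fa(x,x)=\psi^\loc_{\curl}(x)$. The claim follows from \eqref{main}, which is proved next.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Put $m_t(r):=\cM_r\fa_t(x)$ and $m_t(0):=\fa_t(x,x)$. We have
$\fa_t(x,y)=\overline{\fa_t(y,x)}$, and the surface element of the geodesic sphere is
$J\,r^{d-1}\dr\theta$, where $\dr\theta$ is that of the unit sphere. So $\overline{m_t(r)}$ is the
Euclidean mean of \eqref{expansion} over $|v|=r$. By Proposition~\ref{prop:heat}(i) and (iii), the
first three terms of \eqref{expansion} contribute nothing to this mean.

The mean of $\varrho_t$ over $|u|=R$ is $O(\min(1,R^{-2}))$. It differs from $\varrho_t(x,0)$ by
$O(\min(1,R^2))$, because the linear Taylor term has zero mean. Hence, uniformly in $x$,
\begin{equation}
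\label{means}
|m_t(r)|\le Ct^{1/2}\min\Bigl(1,\frac t{r^2}\Bigr),\qquad
|m_t(r)-m_t(0)|\le Ct^{1/2}\min\Bigl(1,\frac{r^2}t\Bigr),\qquad 0<t\le1 .
\end{equation}
For $t\ge1$ we have, in the same way, $|m_t(r)-m_t(0)|\le Cr^2e^{-ct}$.

In particular $m_t(0)=O(t^{1/2})$, which is the estimate of Bismut and Freed. By
\eqref{Mellin} with $y=x$ and analytic continuation,
\begin{equation}
\label{eta}
\eta_W^\loc(x;s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\,m_t(0)\,\dr t,
\qquad\Re s>-2 .
\end{equation}

\medskip
\textbf{Part (a).} Take the spherical mean of \eqref{Mellin} and subtract \eqref{eta}. By
\eqref{means},
\[
\bigl|\cM_r\fa^{(s)}(x)-\eta_W^\loc(x;s)\bigr|
\le C_s\Bigl(\int_0^{r^2}t^{\Re s/2}\,\dr t+r^2\int_{r^2}^1t^{\Re s/2-1}\,\dr t+r^2\Bigr).
\]
This gives the three rates. Taking $s=0$ and integrating over $M$ proves \eqref{main}.

\medskip
\textbf{Part (b).} By \eqref{K}, $m_t(0)$ has an expansion in the powers $t^{j-d/2}$ with $j$ an
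integer. Since $d$ is odd and $m_t(0)=O(t^{1/2})$, we get $m_t(0)=a(x)t^{1/2}+O(t^{3/2})$ for some
function $a$. By \eqref{eta}, the residue at $s=-2$ is $2a(x)/\Gamma(-\frac12)$. Now use the
first bound in \eqref{means} for $t\le r^2$ and the second for $r^2\le t\le1$:
\[
\Gamma(-\tfrac12)\,\cM_r\fa^{(-2)}(x)=\int_0^\infty t^{-3/2}m_t(r)\,\dr t
=\int_{r^2}^1t^{-3/2}m_t(0)\,\dr t+O(1)=2a(x)\log\tfrac1r+O(1).
\]

\medskip
\textbf{Part (c).} We have $b_0=O(|u|)$ by oddness. We also have $b_1=O(|u|^2)$, since $b_1$ is
even and vanishes at the origin by Proposition~\ref{prop:heat}(iii). So the integrals
\[
\fh_{l-1}(x,v):=\frac1{\sqrt\pi}\int_0^\infty t^{(l-3)/2}\,b_l(x,v/\sqrt t)\,\dr t,\qquad l=0,1,
\]
converge for $v\ne0$. They are smooth and homogeneous of degree $l-1$, and they inherit the
remaining properties from Proposition~\ref{prop:heat}. Put
\[
g_t(v):=J(x,v)\,\fa_t(\exp_xv,x)-t^{-1}b_0(x,v/\sqrt t)-t^{-1/2}b_1(x,v/\sqrt t).
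\]
Then $g_t(0)=m_t(0)$. For $|v|\le1$ the difference $g_t(v)-g_t(0)$ is
$O(\min(1,|v|/\sqrt t))$ when $t\le1$, by \eqref{expansion}, and it is $O(|v|\,t^{-3/2})$ when
$t\ge1$. Integrate against $(\pi t)^{-1/2}\dr t$ and use \eqref{Mellin} and \eqref{eta}:
\[
J(x,v)\,\fa(\exp_xv,x)-\fh_{-1}-\fh_0-\eta_W^\loc(x;0)=O\bigl(|v|\log\tfrac1{|v|}\bigr).
\]
Since $J=1+O(|v|^2)$, this proves (c). \qed

\begin{remark}
\label{rem:CCD}
The kernel used in \cite{CCD} is computed in the frame obtained by radial parallel transport from
$x$, and it acts on half-densities. In normal coordinates it equals $\fa(x,y)$ times
$1+O(\dist^2(x,y))$. Their regularised trace is the value at $y=x$ of what remains after removing
the discontinuous part, a homogeneous function of degree zero with zero spherical mean. By part
(c) this value is $\eta^\loc_D(x;0)$, as they conjectured.

There is one numerical discrepancy. For the spin Dirac operator in dimension three $\Phi=2$, half
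its value for curl, so Theorem~\ref{thm:symbol} gives $A_\prin=-\frac14\Cot(\xi)\|\xi\|^{-5}$. The
preprint \cite{CCD} has $-\frac1{12}$ in place of $-\frac14$. We have not traced the origin of this
difference, and the constant plays no role in \eqref{main}.
\end{remark}

\section{Proof of Theorem~\ref{thm:series}}
\label{sec:series}

We use the following form of H\"ormander's local Weyl law \cite{Hormander}; see
\cite[\S1.8]{SV} or \cite[\S5.2]{Sogge}. If $P$ is a classical scalar pseudodifferential operator of
order zero, then, uniformly in $x\in M$ and $\lambda\ge1$,
\begin{equation}
\label{Weyl}
\sum_{\mu_j\le\lambda^2}f_j(x)\,(Pf_j)(x)
=\frac{\lambda^d}{(2\pi)^d}\int_{\|\xi\|\le1}P_\prin(x,\xi)\,\dr\xi+O(\lambda^{d-1}).
\end{equation}

Let $B$ be the operator with kernel $\Re\fa$, so that $Bf_j=\Re(Af_j)$. This kernel is bounded by
Theorem~\ref{thm:main}(c). Passing from $A$ to $B$ replaces $\sigma(x,\xi)$ in \eqref{two terms} with
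$\frac12\bigl(\sigma(x,\xi)+\overline{\sigma(x,-\xi)}\bigr)$. The term $\sigma^{(0)}_{\mathrm{odd}}$ is
real and odd, so it cancels. Thus $B$ has order $-d$ and principal symbol
$\Re\sigma^{(0)}_{\mathrm{even}}$, which has zero mean over each cosphere by
Proposition~\ref{prop:heat}(iii).

Apply \eqref{Weyl} to $P:=B(-\Delta)^{d/2}$. The leading term vanishes, so
\[
S(\lambda):=\sum_{\mu_j\le\lambda^2}\mu_j^{d/2}f_j(x)\,(Bf_j)(x)=O(\lambda^{d-1}).
\]
For $1\le\lambda<\lambda'$, integration by parts gives
\[
\sum_{\lambda^2<\mu_j\le\lambda'^2}f_j(x)\,(Bf_j)(x)
=\int_\lambda^{\lambda'}z^{-d}\,\dr S(z)=O(\lambda^{-1}).
\]
So the left-hand side of \eqref{local series} converges uniformly, at the stated rate, to some
limit $\ell(x)$.

To identify $\ell(x)$, let $p_t$ be the kernel of $e^{t\Delta}$. By Abel's theorem,
\[
\ell(x)=\lim_{t\to0^+}\sum_je^{-t\mu_j}f_j(x)\,(Bf_j)(x)
=\lim_{t\to0^+}\int_M\Re\fa(x,y)\,p_t(y,x)\,\dr\mathrm{vol}(y).
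\]
The difference between $p_t(y,x)$ and $(4\pi t)^{-d/2}e^{-\dist^2(x,y)/4t}$ tends to zero in $L^1$ with
respect to $y$, and $\Re\fa$ is bounded. In geodesic polar coordinates we therefore get
\[
\ell(x)=\lim_{t\to0^+}\int_0^{r_0}\Re\cM_r\fa(x)\,
\frac{e^{-r^2/4t}}{(4\pi t)^{d/2}}\,|\mathbb S^{d-1}|\,r^{d-1}\,\dr r=\eta_W^\loc(x;0),
\]
for any small $r_0>0$, by Theorem~\ref{thm:main}(a). This proves \eqref{local series}.

Since $A$ is self-adjoint, $\langle f_j,Af_j\rangle$ is real and equals $\langle f_j,Bf_j\rangle$.
Integrating \eqref{local series} over $M$ gives the global statement for partial sums consisting of
whole eigenspaces. For a general partial sum, note that $\langle f_j,Bf_j\rangle=O(\mu_j^{-d/2})$,
while the multiplicity of $\mu_j$ is $O(\mu_j^{(d-1)/2})$ by \eqref{Weyl} with $P$ the identity. So a
part of one eigenspace contributes $O(\mu_j^{-1/2})$. Finally, $\mu_N^{-1/2}=O(N^{-1/d})$ by Weyl's
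law. \qed

\section{Concluding remarks}
\label{sec:conclusion}

Formula \eqref{main} is not a general property of operators with the principal symbol of a Dirac
operator. Let $D$ be the spin Dirac operator on the unit 3-sphere. Its eigenvalues are $\pm z$,
$z=\frac32,\frac52,\dots$, each with multiplicity $z^2-\frac14$. For $0<m<\frac32$ the operator $D+m$ has
the same projections $P_\pm$ as $D$. So it has the same asymmetry operator, and its regularised trace is
$\eta_D(0)=0$.

On the other hand, put $\zeta(s):=\sum_z(z^2-\frac14)z^{-s}$. This function has residues $1$ at $s=3$ and
$-\frac14$ at $s=1$. The binomial expansion gives, as $s\to0$,
\[
\eta_{D+m}(s)=-2sm\,\zeta(s+1)-\tfrac13s(s+1)(s+2)\,m^3\,\zeta(s+3)+O(s).
\]
Hence $\eta_{D+m}(0)=\frac12m-\frac23m^3$, which is nonzero for small $m$. Thus the compatibility of $D$
with the connection cannot be dropped from Theorems~\ref{thm:main} and~\ref{thm:series}.

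For curl in dimension three, formula \eqref{Cotton} shows that $A_\prin$ vanishes exactly on locally
conformally flat manifolds. We do not know a geometric description of the metrics with $A_\prin=0$ in
dimensions $7,11,\dots$; Corollary~\ref{cor}(b) gives two families of them.

\begin{appendices}

\section{Proof of Lemma~\ref{lem:Fourier}}
\label{app}

We set $t=1$ throughout. The Gaussian in \eqref{Mehler} is $\exp(-\frac14v\cdot\sT^{-1}v)$, so
\[
\hat K_0=\det{}^{-1/2}\cosh(\sR/2)\;e^{-\xi\cdot\sT\xi}\,e^{-\sF}.
\]
This gives the first formula. The second is obtained from \eqref{K1} by a calculation of Wick type.

Put $\sh:=\tanh(\sR/2)$. Transposition, denoted by $\top$, replaces $\sR$ with $-\sR$. From
$\sX_\tau=\frac2{\sR}\,\frac{e^{\sR}-e^{\tau\sR}}{e^{\sR}+I}$ we obtain
\begin{equation}
\label{identities}
\sX_\tau^\top=e^{-\tau\sR}\sX_\tau,\qquad
\sR\sX_\tau=I+\sh-\sY_\tau,\qquad
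\sY_0=I-\sh,\qquad \sR\sT=2\sh .
\end{equation}
Take the Fourier transform and conjugate by $e^{-\xi\cdot\sT\xi}$. Then $\partial_v$ becomes $i\xi$ and $v$
becomes $i(\partial_\xi-2\sT\xi)$, so $\Pi$ becomes $i\sY_0\xi+\frac i4\sR\,\partial_\xi$. The operators
\eqref{Heisenberg} become
\[
\Pi(\tau)=p+\tfrac i4\sR e^{\tau\sR}\partial_\xi,\qquad
v(\tau)=q+\tfrac i2(I+e^{\tau\sR})\partial_\xi,\qquad
p:=i\sY_\tau\xi,\quad q:=-2i\sX_\tau\xi .
\]
Put $\sB:=\sX_\tau+\sX_\tau^\top$ and $\sC:=\frac12(\sh-\sY_\tau)$. By \eqref{identities},
\[
[v_\beta(\tau),q_\gamma]=\sB_{\beta\gamma},\qquad
[\Pi_\alpha(\tau),q_\beta]=\sC_{\alpha\beta}+\tfrac12\delta_{\alpha\beta}.
\]
Applied to the constant function $1$, the operator $\Pi_\alpha(\tau)v_\beta(\tau)v_\gamma(\tau)$ therefore gives
\[
p_\alpha(q_\beta q_\gamma+\sB_{\beta\gamma})
+(\sC_{\alpha\beta}+\tfrac12\delta_{\alpha\beta})q_\gamma
+(\sC_{\alpha\gamma}+\tfrac12\delta_{\alpha\gamma})q_\beta .
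\]
The term with $\delta_{\alpha\beta}$ is annihilated by $\nabla_\gamma\sR_{\alpha\beta}$, and the term with
$\delta_{\alpha\gamma}$ cancels against the one in \eqref{H1}. For the twisting term, cyclicity of the trace gives
\[
-\tr\bigl(e^{-\tau\sF}(\nabla_\gamma\sF)e^{\tau\sF}e^{-\sF}\bigr)=\nabla_\gamma\tr e^{-\sF}.
\]
Put $w:=\int_0^1q\,\dr\tau=-2i\sU\xi$. Formula \eqref{K1} now reads
\begin{equation}
\label{almost}
\tr\hat K_1=e^{-\xi\cdot\sT\xi}\Bigl(\mathcal I\,\Phi
+\det{}^{-1/2}\cosh(\sR/2)\;w_\gamma\nabla_\gamma\tr e^{-\sF}\Bigr),
\end{equation}
where
\[
\mathcal I:=\tfrac13\nabla_\gamma\sR_{\alpha\beta}\int_0^1
\bigl(p_\alpha q_\beta q_\gamma+p_\alpha\sB_{\beta\gamma}+\sC_{\alpha\beta}q_\gamma+\sC_{\alpha\gamma}q_\beta\bigr)\dr\tau .
\]

We simplify the second and third terms of $\mathcal I$. We have $\partial_\tau q=2p$ and
$\partial_\tau\sB=2(\sC+\sC^\top)$, with $q|_{\tau=1}=0$ and $\sB|_{\tau=0}=2\sT$. Integration by parts and
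antisymmetry in $\alpha,\beta$ give
\[
\nabla_\gamma\sR_{\alpha\beta}\int_0^1p_\alpha\sB_{\beta\gamma}\,\dr\tau
=\nabla_\gamma\sR_{\alpha\beta}\Bigl(\sT_{\alpha\gamma}\,q_\beta|_{\tau=0}
+\int_0^1(\sC_{\alpha\gamma}+\sC_{\gamma\alpha})q_\beta\,\dr\tau\Bigr).
\]
Next, for any matrix $\sC$ and column $q$ of even forms, \eqref{B2} implies
\begin{equation}
\label{cyclic}
\nabla_\gamma\sR_{\alpha\beta}\,\sC_{\alpha\beta}\,q_\gamma
=\nabla_\gamma\sR_{\alpha\beta}\,(\sC_{\alpha\gamma}-\sC_{\gamma\alpha})\,q_\beta .
\end{equation}
Adding up and comparing with \eqref{Xi}, we find
\[
\mathcal I=\nabla_\gamma\sR_{\alpha\beta}\Bigl(\tfrac13\sT_{\alpha\gamma}\,q_\beta|_{\tau=0}
+\int_0^1\bigl(\tfrac13p_\alpha q_\gamma+\sC_{\alpha\gamma}\bigr)q_\beta\,\dr\tau\Bigr)
=-i\,\Xi+\tfrac12\nabla_\gamma\sR_{\alpha\beta}\,\sh_{\alpha\gamma}w_\beta .
\]
By \eqref{cyclic} applied to the antisymmetric matrix $\sh$, the last term equals
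\[
\tfrac14\sh_{\alpha\beta}\,w_\gamma\nabla_\gamma\sR_{\alpha\beta}
=-\tfrac14w_\gamma\tr(\sh\,\nabla_\gamma\sR)
=w_\gamma\nabla_\gamma\log\det{}^{-1/2}\cosh(\sR/2).
\]
Substituting into \eqref{almost}, we obtain
$\tr\hat K_1=e^{-\xi\cdot\sT\xi}(-i\,\Xi\,\Phi+w_\gamma\nabla_\gamma\Phi)$, which is the second formula of the
lemma. \qed

\end{appendices}

\end{document}
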